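\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rz}{\mathring{r}}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}

\begin{document}
\sloppy

\title{Einstein Metrics and Smooth Structures on Four-Manifolds with Infinite Fundamental Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the existence of an Einstein metric on a closed 4-manifold can depend on the smooth structure when the fundamental group is infinite, and even when the simplicial volume is positive. For every fundamental group of a complex projective manifold and every $k$, we construct topological 4-manifolds with this group which have $k$ smooth structures carrying K\"ahler--Einstein metrics, and infinitely many carrying no Einstein metric. No homeomorphism classification is available for such groups in general. We replace it by a decomposition theorem: a sufficiently ample double cover of a non-minimal projective surface is homeomorphic to the connected sum of one fixed double cover and a simply connected manifold. The non-vanishing theorem of Ishida and Sasahira for connected sums with positive first Betti number then supplies the structures without Einstein metrics. We also give an application to the normalized Ricci flow.
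\end{abstract}

\tableofcontents

\section{Introduction and the main results}\label{intro}

\subsection{The theorem of Braungardt and Kotschick}

A compact complex surface with ample canonical bundle carries a K\"ahler--Einstein metric, by the theorem of Aubin and Yau \cite{Au,Yau}. In the other direction, LeBrun \cite{L1} showed that the Seiberg--Witten equations can rule out Einstein metrics on 4-manifolds which satisfy the strict Hitchin--Thorpe inequality. Kotschick \cite{Ko} combined these two facts with Freedman's classification \cite{Fr}. He obtained homeomorphic simply connected 4-manifolds of which one is Einstein and the other is not. This was later sharpened as follows.

\begin{thm}[\cite{BK}]\label{BK}
For every $k$ there are closed simply connected topological 4-manifolds which have at least $k$ smooth structures carrying Einstein metrics and infinitely many smooth structures carrying none.
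\end{thm}

The dependence on the smooth structure has also been established for spin manifolds \cite{IL1}, for manifolds with small Betti numbers \cite{RS}, and for finite cyclic fundamental groups \cite{Su}. In each case the Einstein manifold and its partner are built separately, and a classification theorem shows that they are homeomorphic. For a general infinite group there is no such theorem.

For large fundamental groups, only the non-existence half of Theorem \ref{BK} has been obtained. Ishida and Sasahira \cite{IS} found manifolds of positive simplicial volume which satisfy the strict Gromov--Hitchin--Thorpe inequality and have infinitely many smooth structures without Einstein metrics. See \cite{BIS,BI} for further results of this kind. These papers do not ask for an Einstein smooth structure and do not produce one. Their examples may therefore be obstructed for a topological reason that has not yet been found. This leaves the following problem.

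\begin{problem}\label{prob}
Is there a closed topological 4-manifold with infinite fundamental group which carries an Einstein metric for one smooth structure and none for another? Can its simplicial volume be positive?
\end{problem}

We know of no earlier unconditional example. By the rigidity theorems of \cite{Hi,BCG}, an exotic smooth structure on a flat or hyperbolic 4-manifold would give one. Such structures are derived in \cite{Cond}, but only conditionally on a proposed construction of exotic 4-spheres. The exotic aspherical manifolds of \cite{DHHRS} are not known to carry Einstein metrics.

\subsection{The main results}

Manifolds are smooth, connected and oriented unless we say otherwise. We write $\chi$, $\tau$ and $\|\cdot\|$ for the Euler characteristic, the signature and the simplicial volume. Our first theorem answers both parts of Problem \ref{prob}.

\begin{main}\label{A}
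Let $S_0$ be a smooth complex projective surface and let $k\ge 1$. There are infinitely many closed topological 4-manifolds $M$ with $\pi_1(M)\cong\pi_1(S_0)$ and $\|M\|=2\|S_0\|$ such that:
\begin{enumerate}
\item $M$ has $k$ pairwise non-diffeomorphic smooth structures which underlie projective surfaces with ample canonical bundle, and hence carry K\"ahler--Einstein metrics;
\item $M$ has infinitely many pairwise non-diffeomorphic smooth structures which carry no Einstein metric.
\end{enumerate}
\end{main}

If $S_0$ is a product of two curves of genus at least two, or a ball quotient, then $\|M\|>0$. By the Lefschetz theorem, the fundamental group of any projective manifold is that of a projective surface. So we obtain the following.

\begin{cor}\label{groups}
Theorem \ref{BK} remains true if the trivial group is replaced by the fundamental group of any complex projective manifold.
\end{cor}

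This covers $\Z^{2m}$, closed orientable surface groups and their products, and also groups which are not residually finite \cite{To}. Part 1 of Theorem \ref{A} gives homeomorphic, non-diffeomorphic algebraic surfaces for each of these groups. Such surfaces were known in the simply connected case \cite{Ca,Sa} and for finite groups \cite{HK}.

The homeomorphisms come from our second theorem. Let $S$ be a smooth projective surface and $L$ a very ample line bundle on it. We denote by $X(L)$ a smooth divisor in the class $L\boxtimes\cO(2)$ on $S\times\CP^1$. A general such divisor is a double cover of $S$. We also put
\[
R(a,b):=a\,\CP^2\,\#\,b\,\CPb .
\]

\begin{main}\label{B}
Let $S$ be a smooth projective surface containing a $(-1)$-curve, and let $H$ and $L_0$ be very ample line bundles on $S$. For every sufficiently large even $n$ there is an orientation-preserving homeomorphism
\[
X(nH)\;\approx\;X(L_0)\,\#\,R(a,b),
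\]
where $a=b^+(X(nH))-b^+(X(L_0))$ and $b=b^-(X(nH))-b^-(X(L_0))$.
\end{main}

There is no hypothesis on $\pi_1(S)$. The proof starts from the degeneration method of Mandelbaum and Moishezon \cite{MM}. We show that passing from $X(nH)$ to $X((n+1)H)$ adds a standard summand after a number of stabilizations which does not depend on $n$. We then find these stabilizations topologically inside a fixed collection of Milnor fibers. Freedman's theory is thus applied only to simply connected pieces, as it is in the cork twists of \cite{DHHRS}.

To deduce part 2 of Theorem \ref{A}, we give $R(a,b)$ a different smooth structure, namely a blown-up sum of two symplectic manifolds. Two are used because $a$ is even. Together with $X(L_0)$ this gives three summands with $b^+>0$, and one of them has the first Betti number of $S$. The ordinary Seiberg--Witten invariants of such a sum vanish. It is here that we use the idea of Ishida and Sasahira \cite{IS}: the moduli space of the sum consists of tori of gluing parameters, and it does not bound as a spin manifold.

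The resulting obstruction is quantitative. Let $\rz_g$ denote the trace-free Ricci tensor of a metric $g$.

\begin{main}\label{C}
The smooth manifolds $M'$ in part 2 of Theorem \ref{A} can be chosen so that:
\begin{enumerate}
\item every metric $g$ on $M'$ satisfies $\int_{M'}|\rz_g|^2\,d\mu_g\ge 2\pi^2\bigl(2\chi(M')+3\tau(M')\bigr)>0$;
\item the normalized Ricci flow on $M'$ has no solution on $[0,\infty)$ with uniformly bounded scalar curvature.
\end{enumerate}
\end{main}

On the smooth structures in part 1 of Theorem \ref{A}, the flow has stationary solutions.

Section \ref{sec2} recalls the non-vanishing theorem and checks its hypotheses for suitable double covers. Theorem \ref{B} is proved in Section \ref{sec3}. Theorems \ref{A} and \ref{C} are proved in Section \ref{sec4}. Section \ref{sec5} lists some questions which remain open.

\section{Connected sums and monopole classes}\label{sec2}

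\subsection{The non-vanishing theorem}

Let $M$ be a closed 4-manifold with $b^+>1$. A class in $H^2(M;\Z)/\mathrm{torsion}$ is a \emph{monopole class} if it is the first Chern class of a spin$^c$ structure whose Seiberg--Witten equations have a solution for every metric. The set of monopole classes is finite \cite{IL2}, and it is preserved by orientation-preserving diffeomorphisms.

\begin{defn}\label{adm}
A closed symplectic 4-manifold $Y$ is \emph{admissible} if $b^+(Y)>1$, $b^+(Y)-b_1(Y)\equiv 3\pmod 4$, and
\[
\langle c_1(Y)\cup e\cup e',[Y]\rangle\equiv 0\pmod 4\qquad\text{for all }e,e'\in H^1(Y;\Z).
\]
\end{defn}

The canonical spin$^c$ structure of such a manifold has Seiberg--Witten invariant $\pm1$ by \cite{Ta}. Hence Theorem A of \cite{IS} applies to it. That theorem extends the result of Bauer \cite{Ba} on the stable cohomotopy invariant of \cite{BF} to the case $b_1>0$. We need the following consequences, which are proved in Sections 4.3 and 4.4 of \cite{IS} using the estimates of LeBrun \cite{L2}.

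\begin{thm}[\cite{IS}]\label{IS}
Let $Y_1,Y_2,Y_3$ be admissible, let $M=Y_1\#Y_2\#Y_3\#\,j\,\CPb$, and put $\kappa=\sum_m c_1^2(Y_m)$. Let $\epsilon_1,\dots,\epsilon_j$ be the exceptional classes.
\begin{enumerate}
\item For every choice of signs, $\pm c_1(Y_1)\pm c_1(Y_2)\pm c_1(Y_3)\pm\epsilon_1\pm\dots\pm\epsilon_j$ is a monopole class.
\item Every metric $g$ on $M$ satisfies $\int_M(s_g-\sqrt6\,|W_g^+|)^2\,d\mu_g\ge 72\pi^2\kappa$.
\item If $\kappa>0$, every metric $g$ of unit volume satisfies $\min s_g\le-4\pi\sqrt{2\kappa}$.
\end{enumerate}
\end{thm}

Here $s_g$ is the scalar curvature and $W_g^+$ is the self-dual Weyl curvature. The mechanism is as follows. The two necks of $Y_1\#Y_2\#Y_3$ contribute a torus of gluing parameters, and the moduli space is an odd number of such tori. The congruences in Definition \ref{adm} give the moduli space a spin structure. On each torus this is the Lie group spin structure, which generates $\Omega_2^{spin}\cong\Z_2$. So the moduli space cannot become empty.

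\subsection{A bound for the trace-free Ricci curvature}

\begin{cor}\label{gap}
In the situation of Theorem \ref{IS}, every metric $g$ on $M$ satisfies
\[
\frac1{8\pi^2}\int_M|\rz_g|^2\,d\mu_g\;\ge\;\frac23\,\kappa-\bigl(2\chi(M)+3\tau(M)\bigr).
\]
\end{cor}

\begin{proof}
This is LeBrun's argument \cite{L2}. The Cauchy--Schwarz inequality gives
\[
(s_g-\sqrt6\,|W_g^+|)^2\le 27\Bigl(\frac{s_g^2}{24}+2|W_g^+|^2\Bigr).
\]
Insert this and part 2 of Theorem \ref{IS} into the identity
\[
2\chi(M)+3\tau(M)=\frac1{4\pi^2}\int_M\Bigl(\frac{s_g^2}{24}+2|W_g^+|^2-\frac{|\rz_g|^2}{2}\Bigr)d\mu_g .\qedhere
\]
\end{proof}

\subsection{Admissible double covers}

Let $S$ be a smooth projective surface with canonical class $K$. We write line bundles on $S$ additively and identify them with their Chern classes. For $L$ very ample, all smooth divisors in the class $L\boxtimes\cO(2)$ are diffeomorphic. Let $p:X(L)\to S$ be the projection. It has degree two.

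\begin{lem}\label{basic}
Let $X=X(L)$.
\begin{enumerate}
\item The map $p$ induces an isomorphism on $\pi_1$, and $\|X\|=2\|S\|$.
\item We have $K_X=p^*(K+L)$, and
\begin{equation}\label{chern}
c_1^2(X)=2(K+L)^2,\qquad \chi(\cO_X)=2\chi(\cO_S)+\tfrac12\,L\cdot(L+K).
\end{equation}
If $K+L$ is ample and $X$ is general, then $K_X$ is ample.
\item If $S$ contains a $(-1)$-curve $E$ with $L\cdot E$ even, then $w_2(X)$ is non-zero on $\pi_2(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Lefschetz theorem, the pair $(S\times\CP^1,X)$ is 2-connected. This gives the statement on $\pi_1$. The formula for $\|X\|$ then follows from Gromov's mapping theorem \cite{Gr}.

Part 2 follows from adjunction and Riemann--Roch. For the last assertion, note that three general sections of $L$ have no common zero, so $p$ is finite for general $X$.

Finally, $\pi_2(X)\to\pi_2(S\times\CP^1)$ is onto. On a sphere mapping to the class of $E\times\{\mathrm{pt}\}$, the class $K_X$ takes the odd value $(K+L)\cdot E=L\cdot E-1$.
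\end{proof}

For a K\"ahler surface we have $b^+-b_1=2\chi(\cO)-1$ and $\tau=c_1^2-8\chi(\cO)$. Let $H$ be very ample, with $\delta=H^2$. Then \eqref{chern} gives, as $n\to\infty$,
\begin{equation}\label{growth}
\begin{aligned}
c_1^2(X(nH))&=2\delta n^2+O(n),\\
b^+(X(nH))&=\delta n^2+O(n),\\
b^-(X(nH))&=3\delta n^2+O(n).
\end{aligned}
\end{equation}
All three quantities are quadratic polynomials in $n$.

\begin{lem}\label{Nadm}
Let $H$ be very ample and $L_0=4tH$. For large $t$, the surface $N=X(L_0)$ is admissible and $c_1^2(N)>0$.
\end{lem}

\begin{proof}
By \eqref{growth}, we have $b^+(N)>1$ and $c_1^2(N)>0$ for large $t$. By \eqref{chern}, the number $\chi(\cO_N)=2\chi(\cO_S)+2tH\cdot(4tH+K)$ is even. Hence $b^+(N)-b_1(N)\equiv3\pmod4$.

Every class in $H^1(N;\Z)$ is pulled back from $S$. For $e,e'\in H^1(S;\Z)$ we have
\[
\langle c_1(N)\cup p^*e\cup p^*e',[N]\rangle=-2\,(K+L_0)\cdot(e\cup e').
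\]
The class $L_0$ is even. Since $K$ is characteristic, $K\cdot(e\cup e')\equiv(e\cup e')^2=0\pmod2$. So the right-hand side is divisible by four.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{sec3}

We write $\cong$ for an orientation-preserving diffeomorphism and $\approx$ for an orientation-preserving homeomorphism. A \emph{sphere bundle} means $S^2\times S^2$ or $\CP^2\#\CPb$. Recall that $\CP^2\#(S^2\times S^2)\cong R(2,1)$.

\subsection{Two lemmas on stabilization}

Both lemmas are standard consequences of the work of Wall \cite{W1,W2}. We include proofs because we need them for arbitrary fundamental groups, and because the count in the first one matters.

\begin{lem}\label{cob}
Let $W$ be a compact 5-dimensional cobordism from $Z'$ to $Z$, where $Z'$ and $Z$ are closed and connected. Assume that both inclusions induce isomorphisms on $\pi_1$. Suppose that $W$ has a handle decomposition relative to $Z'$ with $h_i$ handles of index $i$. Then the sum of $Z'$ with at most $h_2+h_4$ sphere bundles is diffeomorphic to a sum of $Z$ with sphere bundles.
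\end{lem}

\begin{proof}
Cancel the 0-handles against 1-handles and the 5-handles against 4-handles. Since $\pi_1(Z')\to\pi_1(W)$ is onto, each remaining 1-handle can be traded for a 3-handle \cite{W2}. Turning $W$ over, we trade each 4-handle for a 2-handle in the same way. We are left with at most $h_2+h_4$ handles of index two, followed by handles of index three.

Since $\pi_1(Z')\to\pi_1(W)$ is injective, the 2-handles are attached along null-homotopic circles. Homotopic links of circles in a 4-manifold are isotopic. So the middle level of $W$ is the sum of $Z'$ with one sphere bundle for each 2-handle. The same argument from the other end shows that it is also a sum of $Z$ with sphere bundles.
\end{proof}

\begin{lem}\label{twist}
If $w_2(Z)$ is non-zero on $\pi_2(Z)$, then $Z\#(S^2\times S^2)\cong Z\#R(1,1)$.
\end{lem}

\begin{proof}
The two manifolds are the surgeries on a small circle $\gamma\subset Z$ with its two framings. Take a sphere on which $w_2$ is non-zero. Sweeping $\gamma$ over it gives a loop of maps $S^1\to Z$ based at $\gamma$. By general position we may take this to be a loop of embeddings. The resulting ambient isotopy returns $\gamma$ to itself, and it changes the framing by the value of $w_2$ on the sphere. Compare \cite{W1} and \cite[Section 5.2]{GS}.
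\end{proof}

\subsection{Milnor fibers}

Let $\Phi$ be the Milnor fiber of the singularity $w^2+u^5+v^7=0$. It is simply connected, and its boundary is the integral homology sphere $\Sigma(2,5,7)$. Its intersection form is even, with $b^+=4$ and $b^-=20$; see \cite{Mi,GS}. The sphere $\Sigma(2,5,7)$ also bounds a smooth contractible manifold $\Delta$ \cite{AK}. We fix an identification $\partial\Delta=\partial\Phi$ of oriented manifolds.

We use the following form of Freedman's theorem \cite{Fr,Bo}. Suppose that two compact simply connected smooth 4-manifolds have the same integral homology sphere as boundary and have isomorphic intersection forms. Then the identity of the boundary extends to a homeomorphism. Indefinite even unimodular forms are classified by rank and signature, so
\begin{equation}\label{phi}
\Phi\;\approx\;\Delta\,\#\,K3\,\#\,(S^2\times S^2)\qquad\text{relative to the boundary.}
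\end{equation}

Let $X$ be a closed 4-manifold, and let $P\subset X$ be a disjoint union of copies of $\Phi$. We write $X_P$ for the smooth manifold obtained by replacing each copy with $\Delta$. Both $\Phi$ and $\Delta$ are simply connected. Therefore $\pi_1(X)$ and $\pi_1(X_P)$ are the same quotient of the fundamental group of $X\setminus\operatorname{int}P$.

\begin{lem}\label{split}
Suppose that $P$ has $c\ge1$ components. Then
\[
X\#R(1,1)\approx X_P\#R(4c+1,20c+1).
\]
If $w_2(X)$ is non-zero on $\pi_2(X)$, then moreover
\[
X\approx X_P\#R(4c,20c).
\]
\end{lem}

\begin{proof}
By \eqref{phi}, we have $X\approx X_P\#V$, where $V$ is the sum of $c$ copies of $K3\#(S^2\times S^2)$. Freedman's theorem applied to $V\#R(1,1)$ gives the first statement.

Since $V$ is spin, the collapsing map $X_P\#V\to X_P$ pulls $w_2(X_P)$ back to $w_2(X_P\#V)$. Under the second hypothesis, $w_2(X_P)$ is therefore non-zero on $\pi_2(X_P)$. By Lemma \ref{twist} we may replace one summand $S^2\times S^2$ of $V$ by $R(1,1)$. This turns $V$ into a smooth simply connected manifold with odd form, $b^+=4c$ and $b^-=20c$. Such a manifold is homeomorphic to $R(4c,20c)$.
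\end{proof}

Now let $H$ be very ample on $S$. Fix a smooth curve $C\in|H|$, and put
\[
D:=C\times\CP^1\subset S\times\CP^1 .
\]

\begin{lem}\label{exist}
Let $c\ge1$. For all large $n$ there is a smooth divisor in the class $nH\boxtimes\cO(2)$ which is transverse to $D$ and contains $c$ disjoint copies of $\Phi$ that miss $D$.
\end{lem}

\begin{proof}
Choose distinct points $x_1,\dots,x_c\in S\setminus C$. At each of them choose local coordinates $(u,v)$ and a local trivialization of $H$. By finite determinacy there is $\nu\ge7$ such that every germ with the same $\nu$-jet as $w^2+u^5+v^7$ is analytically equivalent to it. Put $I=\bigcap_i\mathfrak m_{x_i}^{\nu+1}$. For large $n$, the sheaf $I(nH)$ is globally generated and has vanishing $H^1$.

A section of $nH\boxtimes\cO(2)$ has the form $\alpha w_0^2+\beta w_0w_1+\gamma w_1^2$, where $\alpha,\beta,\gamma\in H^0(S,nH)$. Because $H^1(I(nH))=0$, we can arrange that
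\[
(\alpha,\beta,\gamma)\equiv(u^5+v^7,\,0,\,1)\pmod{\mathfrak m_{x_i}^{\nu+1}}\qquad\text{at every }x_i .
\]
We may still change the coefficients by sections of $I(nH)$. By Bertini's theorem, a general choice defines a divisor which is transverse to $D$ and is smooth away from the lines $\{x_i\}\times\CP^1$. It meets each of these lines only at $w=w_1/w_0=0$. There it has the singularity $w^2+u^5+v^7=0$.

Now add a small multiple of a general section. The new divisor is smooth and transverse to $D$. It meets a small Milnor ball around each of the singular points in a copy of $\Phi$.
\end{proof}

\subsection{Raising the degree}

We keep $H$, $C$ and $D$ as above, and set
\begin{equation}\label{c}
c:=2g(C)+3 .
\end{equation}
The point of the next proposition is that $c$ does not depend on $L$, and that the Milnor fibers take no part in the construction.

\begin{prop}\label{step}
Let $L$ be very ample, and let $X$ be a smooth divisor in the class $L\boxtimes\cO(2)$ which is transverse to $D$. Let $P\subset X\setminus D$ be a disjoint union of copies of $\Phi$, possibly empty. Then there are a smooth divisor $X'$ in the class $(L+H)\boxtimes\cO(2)$ which is transverse to $D$, a copy $P'\subset X'\setminus D$ of $P$, and integers $a,b\ge0$ such that
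\[
X'_{P'}\,\#\,R(c,c)\;\cong\;X_P\,\#\,R(a,b).
\]
\end{prop}

\begin{proof}
\emph{Step 1: the degeneration.} Let $\sigma$ and $\rho$ be sections defining $X$ and $D$. The curve $\Gamma=X\cap D$ is a smooth ample divisor in $D$. So it is connected, and
\begin{equation}\label{onto}
\pi_1(\Gamma)\to\pi_1(D)=\pi_1(C)\quad\text{is onto.}
\end{equation}
Let $\theta$ be a general section of $(L+H)\boxtimes\cO(2)$. It has $t>0$ simple zeros on $\Gamma$, and its zero divisor is transverse to $D$. Consider the family
\[
X_\varepsilon=\{\sigma\rho=\varepsilon\theta\}.
\]
For small $\varepsilon$, the total space is singular only at the $t$ points $\sigma=\rho=\theta=\varepsilon=0$, which are ordinary double points. Blowing up the component $X$ of the central fiber gives a small resolution. The new central fiber is the reduced normal crossing divisor $\widetilde X\cup_\Gamma D$, where $\widetilde X$ is the blow-up of $X$ at the $t$ points.

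It follows, as in \cite{MM}, that for small $\varepsilon\neq0$ the surface $X':=X_\varepsilon$ is smooth and
\begin{equation}\label{sum}
X'\cong(\widetilde X\setminus\nu\Gamma)\cup(D\setminus\nu\Gamma).
\end{equation}
Here $\nu\Gamma$ is a tubular neighborhood, and the gluing is induced by an orientation-reversing isomorphism between the two normal bundles of $\Gamma$. On a given compact subset of $X\setminus\Gamma$, the diffeomorphism \eqref{sum} is close to the identity when $\varepsilon$ is small. So it carries $P$ to a submanifold $P'\subset X'$ which misses $D$. On $D$ the equation of $X'$ is $\theta=0$, so $X'$ is transverse to $D$.

Put $Z=X_P\,\#\,t\,\CPb$ and $Z'=X'_{P'}$. Replacing the copies of $\Phi$ in \eqref{sum}, we get
\[
Z'\cong(Z\setminus\nu\Gamma)\cup(D\setminus\nu\Gamma).
\]

\emph{Step 2: a cobordism.} Start from $(Z\sqcup D)\times[0,1]$. Attach $\nu\Gamma\times[-1,1]$ along the two neighborhoods of $\Gamma$ in the upper boundary. The upper boundary becomes $Z'$. Then fill the lower boundary component $D=C\times S^2$ with $C\times B^3$. Call the result $W$. It is a cobordism between $Z'$ and $Z$.

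We count its handles relative to $Z'$. Each $i$-handle of $\Gamma$ gives a handle of $\nu\Gamma\times[-1,1]$, whose index is $i+1$ seen from below and $4-i$ seen from $Z'$. So this piece contributes one 2-handle, $2g(\Gamma)$ handles of index three, and one 4-handle. The 2-handle is attached along a meridian of $\Gamma$. The piece $C\times B^3$ contributes one 3-handle, $2g(C)$ handles of index four, and one 5-handle. Altogether,
\[
h_0=h_1=0,\qquad h_2=1,\qquad h_4=2g(C)+1 .
\]

\emph{Step 3: fundamental groups.} An exceptional sphere of $Z$ meets $\Gamma$ transversely in one point. Hence the meridian of $\Gamma$ bounds a disk in $Z\setminus\nu\Gamma\subset Z'$. The only 2-handle is therefore attached along a null-homotopic circle, and $\pi_1(Z')\to\pi_1(W)$ is an isomorphism.

On the other side, $W$ is homotopy equivalent to $Z\cup_\Gamma(C\times B^3)$. By \eqref{onto} and van Kampen's theorem, $\pi_1(W)$ is the quotient of $\pi_1(Z)$ by the normal closure of the image of $\ker\bigl(\pi_1(\Gamma)\to\pi_1(C)\bigr)$. We have $\pi_1(Z)=\pi_1(X)=\pi_1(S)$, and the map $\Gamma\to S$ factors through $C$. So this image is trivial, and $\pi_1(Z)\to\pi_1(W)$ is an isomorphism as well.

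By Lemma \ref{cob}, the sum of $Z'$ with at most $2g(C)+2=c-1$ sphere bundles is diffeomorphic to a sum of $Z$ with sphere bundles. Add sphere bundles to both sides until there are exactly $c-1$ on the side of $Z'$. Then add $R(1,1)$ to both sides. This gives the proposition.
\end{proof}

Say that two closed 4-manifolds are \emph{stably equivalent} if they become homeomorphic after taking connected sums with manifolds of the form $R(a,b)$. This is an equivalence relation.

\begin{cor}\label{stable}
For any two very ample line bundles $L_1$ and $L_2$ on $S$, the manifolds $X(L_1)$ and $X(L_2)$ are stably equivalent.
\end{cor}

\begin{proof}
Apply Proposition \ref{step} with $P$ empty, first to $(L,H)=(L_1,L_2)$ and then to $(L,H)=(L_2,L_1)$. Both manifolds are stably equivalent to $X(L_1+L_2)$.
\end{proof}

\subsection{Conclusion of the proof}

Let $c$ be as in \eqref{c}. Choose $n_0$ so large that Lemma \ref{exist} applies with this $c$ and $n=n_0$. By \eqref{growth}, we may also assume that $b^+(X(nH))$ and $b^-(X(nH))$ are increasing for $n\ge n_0$.

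Starting from the divisor given by Lemma \ref{exist}, apply Proposition \ref{step} repeatedly. For each $n\ge n_0$ we obtain a divisor $X_n\cong X(nH)$ which contains a union $P_n$ of $c$ copies of $\Phi$. Put $Z_n=(X_n)_{P_n}$. Comparing Betti numbers in Proposition \ref{step} gives
\[
Z_{n+1}\#R(c,c)\;\cong\;Z_n\#R(c,c)\#R(d_n^+,d_n^-),\qquad d_n^\pm=b^\pm(X_{n+1})-b^\pm(X_n)>0 .
\]
The summand $R(c,c)$ reappears on the right, so it can be used again at the next step. By induction,
\begin{equation}\label{ind}
Z_n\#R(c,c)\;\cong\;Z_{n_0}\#R(a_n,b_n),\qquad\text{where }a_n,b_n\to\infty .
\end{equation}

Now let $n$ be even. By part 3 of Lemma \ref{basic}, the class $w_2(X_n)$ is non-zero on $\pi_2(X_n)$. Lemma \ref{split} and \eqref{ind} then give
\begin{equation}\label{hom}
X_n\;\approx\;Z_n\#R(4c,20c)\;\cong\;Z_{n_0}\#R(a_n+3c,\,b_n+19c).
\end{equation}

By Lemma \ref{split}, the manifold $Z_{n_0}$ is stably equivalent to $X_{n_0}$. By Corollary \ref{stable}, it is therefore stably equivalent to $X(L_0)$. So there are integers $u,v,u',v'\ge0$, independent of $n$, with
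\[
Z_{n_0}\#R(u,v)\approx X(L_0)\#R(u',v').
\]
Once $a_n\ge u$ and $b_n\ge v$, we may substitute this into \eqref{hom}. We obtain $X_n\approx X(L_0)\#R(a,b)$ for some $a$ and $b$, and the Betti numbers determine these integers. Theorem \ref{B} is proved. \qed

\section{Applications of Theorem \ref{B}}\label{sec4}

Fix $S_0$ and $k$ as in Theorem \ref{A}.

\subsection{K\"ahler--Einstein smooth structures}\label{KE}

Following \cite{Ca,Sa}, we distinguish homeomorphic surfaces by the divisibility of their canonical classes.

Let $S$ be the blow-up of $S_0$ at $2\cdot9^k$ or $2\cdot9^k+1$ distinct points. We choose the number so that $K^2$ is odd, where $K$ is the canonical class of $S$. Let $E_1,E_2,\dots$ be the exceptional curves. Choose an ample class $A$ on $S$ with $A\cdot E_j=1$ for all $j$. For $1\le i\le k$ put
\[
V_i=3^i\bigl(E_1+\dots+E_{m_i}-E_{m_i+1}-\dots-E_{2m_i}\bigr),\qquad m_i=9^{k-i}.
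\]
Then $V_i^2=-2\cdot9^k$ and $K\cdot V_i=A\cdot V_i=0$. Fix an integer $q$ so large that all the classes
\[
H_i=2\cdot3^{k+1}q\,A-K+V_i
\]
are very ample. The numbers $\delta:=H_i^2$ and $H_i\cdot K$ do not depend on $i$. Moreover $\delta\equiv K^2\equiv1\pmod2$.

Fix an admissible surface $N=X(L_0)$ as in Lemma \ref{Nadm}. Let $n$ be a large integer with
\begin{equation}\label{n}
n\equiv2\pmod4,\qquad n\equiv1\pmod{3^{k+1}},
\end{equation}
and let $X^{(i)}$ be a general divisor $X(nH_i)$. By Lemma \ref{basic}, each $X^{(i)}$ has ample canonical bundle, and the numbers $b^\pm(X^{(i)})$ do not depend on $i$. By Theorem \ref{B}, all the $X^{(i)}$ are homeomorphic to a single manifold
\[
M:=N\,\#\,R(a,b).
\]
By Lemma \ref{basic}, we have $\pi_1(M)\cong\pi_1(S_0)$ and $\|M\|=2\|S\|=2\|S_0\|$. By \eqref{growth}, the signature of $M$ is negative, and infinitely many homeomorphism types occur as $n$ varies.

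\begin{prop}\label{part1}
The manifolds $X^{(1)},\dots,X^{(k)}$ are pairwise non-diffeomorphic.
\end{prop}

\begin{proof}
By \eqref{n},
\[
K+nH_i\equiv K+H_i\equiv V_i\pmod{3^{k+1}} .
\]
So the canonical class $p^*(K+nH_i)$ of $X^{(i)}$ is divisible by $3^i$. Its pairing with $p^*E_1$ is congruent to $-2\cdot3^i$ modulo $3^{k+1}$. Hence it is not divisible by $3^{i+1}$, even modulo torsion.

Since $\tau(M)\ne0$, any diffeomorphism between two of these surfaces preserves orientation. The Seiberg--Witten basic classes of a minimal surface of general type with $b^+>1$ are plus and minus the canonical class \cite{FM}. Such a diffeomorphism therefore preserves the divisibility of the canonical class.
\end{proof}

Together with the theorem of Aubin and Yau, this proves part 1 of Theorem \ref{A}.

\subsection{Smooth structures without Einstein metrics}

Write $n=2m$, so that $m$ is odd. By \eqref{chern},
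\[
\chi(\cO_{X^{(i)}})\equiv mH_i\cdot(2mH_i+K)\equiv H_i\cdot K\equiv\delta\equiv1\pmod2 .
\]
The number $\chi(\cO_N)$ is even, and $b_1(N)=b_1(X^{(i)})$. Hence
\begin{equation}\label{a}
a=2\bigl(\chi(\cO_{X^{(i)}})-\chi(\cO_N)\bigr)\equiv2\pmod4 .
\end{equation}
Since $N$ is fixed, \eqref{growth} gives
\begin{equation}\label{ab}
\begin{gathered}
a=\delta n^2+O(n),\qquad b=3\delta n^2+O(n),\\
2\chi(M)+3\tau(M)=2\delta n^2+O(n).
\end{gathered}
\end{equation}

We need two simply connected summands. The first comes from the following theorem of \cite{ABBKP}. With four exceptions, every pair of integers $(\chi,\tau)$ with $2\chi+3\tau\ge0$, $\tau\le-2$ and $\chi+\tau\equiv0\pmod4$ is realized by a closed simply connected symplectic 4-manifold. For large $n$ we apply this to $(\chi,\tau)=(2a-2,-2)$. We obtain a simply connected symplectic manifold $Y$ with
\[
b^+(Y)=a-3,\qquad b^-(Y)=a-1,\qquad c_1^2(Y)=4a-10 .
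\]
It is admissible by \eqref{a}.

The second summand is the one used in \cite{IL1,IS} to produce infinite families. For $\ell\ge1$, let $K_\ell$ be obtained from an elliptic $K3$ surface by a logarithmic transformation of multiplicity $2\ell+1$. It is a simply connected K\"ahler surface with $b^+=3$, $b^-=19$ and $c_1^2=0$, so it is admissible. Its first Chern class is non-zero and divisible by $2\ell$.

Put $j=b-a-18$, which is positive for large $n$ by \eqref{ab}, and define
\[
M_\ell:=N\,\#\,Y\,\#\,K_\ell\,\#\,j\,\CPb .
\]
The simply connected manifold $Y\#K_\ell\#\,j\,\CPb$ has odd intersection form, with $b^+=a$ and $b^-=b$. It is homeomorphic to $R(a,b)$ by Freedman's theorem. Hence $M_\ell\approx M$ for every $\ell$.

\begin{prop}\label{part2}
For large $n$, the following hold.
\begin{enumerate}
\item Every metric $g$ on every $M_\ell$ satisfies
\[
\int_{M_\ell}|\rz_g|^2\,d\mu_g\ge2\pi^2\bigl(2\chi(M)+3\tau(M)\bigr)>0 .
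\]
In particular, $M_\ell$ carries no Einstein metric.
\item The manifolds $M_\ell$ represent infinitely many diffeomorphism types.
\end{enumerate}
\end{prop}

\begin{proof}
Theorem \ref{IS} applies to $M_\ell$ with
\[
\kappa=c_1^2(N)+4a-10=4\delta n^2+O(n),
\]
which does not depend on $\ell$. Corollary \ref{gap} and \eqref{ab} give
\[
\int_{M_\ell}|\rz_g|^2\,d\mu_g\ge8\pi^2\Bigl(\frac83-2\Bigr)\delta n^2+O(n)=\frac{16}{3}\pi^2\delta n^2+O(n).
\]
On the other hand, $2\pi^2\bigl(2\chi(M)+3\tau(M)\bigr)=4\pi^2\delta n^2+O(n)$. This proves the first statement.

For the second, let $d(M_\ell)$ be the largest integer which divides a non-zero difference of two monopole classes of $M_\ell$. It is finite, because there are only finitely many monopole classes. It is a diffeomorphism invariant, because $\tau(M)\neq0$. By part 1 of Theorem \ref{IS}, the class $2c_1(K_\ell)$ is such a difference. Therefore $d(M_\ell)\ge4\ell$, and $d$ takes infinitely many values.
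\end{proof}

This completes the proof of Theorem \ref{A}. It also proves part 1 of Theorem \ref{C}.

\subsection{The normalized Ricci flow}

We now prove part 2 of Theorem \ref{C}. The argument is that of Fang, Zhang and Zhang \cite{FZZ}.

Suppose that $g(t)$, $t\in[0,\infty)$, solves the normalized Ricci flow on $M_\ell$, and that $|s|\le B$ for all time. After rescaling we may assume that the volume is one. Let $\bar s(t)$ be the average of the scalar curvature and $\hat s(t)$ its minimum. Then
\begin{align}
\partial_ts&=\Delta s+2|\rz|^2+\tfrac12\,s(s-\bar s),\label{ev1}\\
\frac{d\bar s}{dt}&=\int_{M_\ell}\Bigl(2|\rz|^2-\tfrac12\,s(s-\bar s)\Bigr)d\mu ,\label{ev2}
\end{align}
where $\Delta=\operatorname{div}\nabla$.

By part 3 of Theorem \ref{IS}, we have $\hat s\le-\lambda$ with $\lambda=4\pi\sqrt{2\kappa}>0$. The maximum principle applied to \eqref{ev1} gives, for almost every $t$,
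\[
\frac{d\hat s}{dt}\ge\frac\lambda2\,(\bar s-\hat s).
\]
Since $\hat s$ is bounded above, $\int_0^\infty(\bar s-\hat s)\,dt<\infty$.

Next, $\int|s-\bar s|\,d\mu\le2(\bar s-\hat s)$ at each time. Integrating \eqref{ev2} therefore gives
\[
2\int_0^T\!\!\int_{M_\ell}|\rz|^2\,d\mu\,dt\;\le\;2B+B\int_0^\infty(\bar s-\hat s)\,dt\qquad\text{for every }T .
\]
By Proposition \ref{part2}, the left-hand side grows at least linearly in $T$. This contradiction proves Theorem \ref{C}. \qed

\section{Concluding remarks}\label{sec5}

Theorem \ref{A} shows that, for every projective group, no condition on the homeomorphism type characterizes the closed 4-manifolds which carry Einstein metrics. Two features of our examples are tied to the method.

First, their universal covers are not spin. This is used in Lemma \ref{split}. It is used again in the obstruction, which gains its strength from the summands $\CPb$. Without those summands, Corollary \ref{gap} obstructs Einstein metrics only when $2\chi+3\tau$ is very small.

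\begin{problem}
Does Problem \ref{prob} have a positive answer among spin manifolds?
\end{problem}

Second, the manifolds $M_\ell$ are connected sums. Their Einstein partners are far from aspherical, since they split off many copies of $\CP^2$ topologically.

\begin{problem}
Can the smooth structures in part 2 of Theorem \ref{A} be chosen irreducible? Can the underlying topological manifold be aspherical?
\end{problem}

Finally, Theorem \ref{A} is limited to projective groups because our only source of Einstein metrics is the theorem of Aubin and Yau. It gives arbitrarily many Einstein smooth structures on one topological manifold, but it does not give infinitely many.

\end{document}
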